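\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\cN}{\mathcal N}
\renewcommand{\Re}{\operatorname{Re}}

\title{Explicit conversion of a zero-free half-plane into power savings for the summatory functions of the M\"obius function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M(x)=\sum_{n\le x}\mu(n)$ and $m(x)=\sum_{n\le x}\mu(n)/n$. Daval gave explicit bounds $|m(x)|\le A_j/(\log x)^j$ for $j=0,1,2$. We prove that $|m(x)|\le(2/x)^{1/8}$ and $|M(x)|\le x^{7/8}$ for every $x\ge1$. Both constants are optimal. We also obtain a power saving for $\check m(x)=\sum_{n\le x}(\mu(n)/n)\log(x/n)$.

The starting point is the zero-free half-plane of OpenAI, as refined by Liu. We convert any zero-free half-plane $\Re s>\theta$, with $\theta\ge0.87488$, into the inequality $|M(x)|\le x^{\theta+0.00004}$ for all $x\ge 1$.
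\end{abstract}

\section{Introduction}

Write $M$, $m$ and $\check m$ for the three sums defined in the abstract. The recent proof of the quasi-Riemann hypothesis implies that their error terms save a power of $x$. We make this saving explicit, with the following results.

\begin{thmintro}\label{A}
For every $x\ge1$,
\[
\Big|\sum_{n\le x}\frac{\mu(n)}n\Big|\le\Big(\frac2x\Big)^{1/8}
\qquad\text{and}\qquad
\Big|\sum_{n\le x}\mu(n)\Big|\le x^{7/8}.
\]
Neither right-hand side can be multiplied by a constant smaller than $1$.
\end{thmintro}

\begin{thmintro}\label{B}
For every $x\ge1$,
\[
\Big|\sum_{n\le x}\frac{\mu(n)}n\log\frac xn-1\Big|\le\frac{2\times10^{-12}}{x^{1/8}}+\frac{2\times10^{4}}{x^{1/4}} .
\]
\end{thmintro}

\begin{thmintro}\label{C}
For $0\le j\le23$,
\[
\max\Big(|m(x)|,\frac{|M(x)|}x\Big)\le10^{-10}\Big(\frac{184.21}{\log x}\Big)^j\qquad(x\ge10^{25}).
\]
Moreover $|m(x)|\le1.09/\log^2x$ for all $x>1$, and $\sup_{x\ge1}(\log^2x)|M(x)|/x=\frac4{31}\log^231$.
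\end{thmintro}

We first recall what was known. By converting estimates for $M$, Daval \cite[Th\'eor\`eme A]{Da} bounded $|m(x)|$ by $1/4343$ for $x\ge2\,160\,605$, by $0.0130073/\log x$ for $x\ge97\,063$, and by $362.84/\log^2x$ for $x\ge2$. Later results include the following.
\begin{align*}
&\text{Ramar\'e--Zuniga Alterman \cite{RZ}:}&|m(x)|&\le0.010032/\log x&&(x\ge617\,990),\\
&\text{Johnston--Leong--Tudzi \cite{JLT}:}&|M(x)|/x&\le2.9189/\log^2x&&(x>1),\\
&\text{Chirre--Helfgott \cite{CH}:}&|m(x)|&\le\frac3{\pi\,10^{10}}+\frac{11.39}{\sqrt x}&&(x\ge1),\\
&\text{Lee--Leong \cite{LL}:}&|M(x)|/x&\le33.56(\log x)e^{-\sqrt{(\log x)/5.56}}&&(x\ge e^{4589.2}).
\end{align*}
Lee and Leong also give bounds of Littlewood and Korobov--Vinogradov type. None of these saves a power of $x$, and Theorem~\ref{A} is stronger than all of them for $x\ge3\times10^{80}$. Up to $10^{80}$ it follows from \cite{CH} and earlier computations, so the new content lies beyond that point. The last sentence of Theorem~\ref{C} confirms a value suggested numerically in \cite{Da}; that sentence could also be deduced from \cite{CH} and \cite{LL}.

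We use two facts about the zeros of $\zeta$.

\begin{prop}[Platt--Trudgian \cite{PT}]\label{PT}
Every non-trivial zero of $\zeta$ with ordinate at most $3\,000\,175\,332\,800$ in absolute value has real part $1/2$.
\end{prop}

\begin{prop}[OpenAI \cite{OAI}, Liu \cite{Liu}]\label{QRH}
The function $\zeta$ has no zero with $\Re s>0.87496$.
\end{prop}

The boundary $7/8$ is obtained in \cite{OAI}. It is lowered to $0.8749570\ldots$ in the main theorem of \cite{Liu}, which also reports a formal verification in Lean. Both are preprints. From a zero-free half-plane $\Re s>\theta$, Littlewood's argument \cite[\S\S14.2, 14.25]{Ti} gives $M(x)\ll_\varepsilon x^{\theta+\varepsilon}$, but its constant is far too large for numerical use when $\varepsilon$ is small. Our main tool is the following conversion, whose proof does not use Proposition~\ref{QRH}.

\begin{thm}\label{main}
Let $\delta=4\times10^{-5}$, $\theta\ge0.87488$ and $\sigma=\theta+\delta<1$. If $\zeta$ has no zero with $\Re s>\theta$, then
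\[
|M(x)|\le x^\sigma\qquad\text{and}\qquad|m(x)|\le(2/x)^{1-\sigma}\qquad(x\ge1).
\]
\end{thm}

Thus \cite{OAI} alone gives the exponent $0.87504$, and the boundary $0.8748867$ announced by Xu and Sang \cite{XS} gives $0.874927$. Conversely, $M(x)\ll x^\alpha$ excludes zeros with $\Re s>\alpha$. So the exponent cannot be lowered by more than $\delta$ without enlarging the half-plane.

The difficulty is that we integrate $1/\zeta$ at distance $\delta$ from a line which may carry multiple zeros. Already at height $3\times10^{12}$, our pointwise bound for $1/|\zeta|$ is about $10^{11}$. We proceed in three steps.
\begin{enumerate}
\item We majorise $-\log|\zeta|$ by a short sum over prime powers. This adapts the work of Carneiro and Chandee \cite{CC} under the Riemann hypothesis. It uses the majorant of the Poisson kernel from \cite{CCM}, and the division by a hyperbolic cosine familiar from the discriminant bounds of Odlyzko and Poitou \cite{Po}.
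\item Large values of $1/|\zeta|$ are rare, by moments of this sum, as in Soundararajan's method \cite{So1,So2}. This is numerically insufficient, and we also exploit the narrowness of the peaks. We differentiate $1/|\zeta|$ horizontally and bound $\Re\zeta'/\zeta$ by a non-negative weight of small local mass.
\item The remaining values are handled by a Selberg mollifier and the identity of Vaughan and Heath-Brown \cite{HB}.
\end{enumerate}
No new large computation is needed: every numerical step can be checked with a calculator and a few values of $\zeta$ and of the exponential integral.

\section{From the zeros to $1/\zeta$}

Throughout this section the hypotheses of Theorem~\ref{main} hold. We put
\[
H=3\times10^{12},\quad\tau=\frac t{2\pi},\quad L=\log\tau,\quad b=\theta-\frac12,\quad\nu(n)=n^\theta+n^{1-\theta},
\]
and $Z_v(t)=1/|\zeta(\theta+v+it)|$. At $t=H$ we have $L=26.8917\ldots$. Every non-trivial zero $\rho=\beta+i\gamma$ satisfies $|\beta-\frac12|\le b$. The notation $O^*(R)$ stands for a quantity of modulus at most $R$.

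Let $\xi(s)=(s-1)\pi^{-s/2}\Gamma(s/2+1)\zeta(s)$. We use the classical formulas
\begin{equation}\label{classical}
\Re\frac{\xi'}{\xi}(s)=\sum_\rho\Re\frac1{s-\rho},\qquad
\frac{\Gamma'}{\Gamma}(z)=\log z-\frac1{2z}+O^*\Big(\frac1{4|z|^2}\Big)\quad(\Re z>0).
\end{equation}

\subsection{Tools for converting a zero-free half-plane}

Let $e_w(u)=e^{-w|u|}$. Call an even continuous function $f$ \emph{admissible} if either $f=e_w$ with $2b\le w\le11$, or $f$ is supported in $[-20,20]$, is convex on $[0,\infty)$, and has $f(0)$ and $|f'(0^+)|$ at most $5000$. For real linear combinations of admissible functions and of the $e_w$ with $w>0$, put
\[
\cN(f;t)=\sum_\rho\Re\int_{\mathbb R}\frac{f(u)}{4\cosh bu}\,e^{(\rho-1/2-it)u}\,du .
\]
The series converges absolutely, since its terms are $O(\gamma^{-2})$.

\begin{lem}\label{EF}
(a) If $f$ has a non-negative Fourier transform, every term of $\cN(f;t)$ is non-negative.

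(b) If $f$ is admissible and $t\ge H-1$, then
\[
\cN(f;t)=\frac{f(0)L}4-\sum_n\frac{\Lambda(n)}{\nu(n)}f(\log n)\cos(t\log n)+O^*(10^{-4}).
\]

(c) If $0<w\le10$ and $t\ge H$, then
\[
\Re\frac{\zeta'}{\zeta}(\theta+w+it)=\cN(e_w;t)+\cN(e_{w+2b};t)-\frac L2+O^*(10^{-10}).
\]
\end{lem}

\begin{proof}
(a) The term attached to $\rho$ is the Fourier transform at $\gamma-t$ of the product of $f(u)/4$ and $\cosh((\beta-\frac12)u)/\cosh bu$. The second factor is positive definite because $|\beta-\frac12|\le b$. Hence so is the product.

(b) Let $F(u)=f(u)/(4\cosh bu)$ and $\Phi(s)=\int F(u)e^{(s-1/2)u}du$. By Weil's explicit formula \cite[Theorem 12.13]{MV2}, $\cN(f;t)$ plus the sum over $n$ in the statement equals
\[
\Phi(-it)+\Phi(1-it)+\frac1{2\pi}\int_{\mathbb R}\Phi\big(\tfrac12+i(y-t)\big)\Big(\Re\frac{\Gamma'}{\Gamma}\Big(\frac14+\frac{iy}2\Big)-\log\pi\Big)dy .
\]
Put $\|F\|=\int e^{|u|/2}|dF'(u)|$. We have $e^{|u|/2}/(4\cosh bu)\le6.3$ for $|u|\le20$. So in the compactly supported case convexity gives
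\[
\|F\|\le6.3\Big(\int|df'|+\int|f'|+\frac14\int f\Big)\le6.3\big(4|f'(0^+)|+7f(0)\big)<10^6 .
\]
For $f=e_w$ one has $\|F\|<20$. Two integrations by parts give $|\Phi(s)|\le\|F\|/|s-\frac12|^2$ for $0\le\Re s\le1$. Also $\int|F|\le\int\frac12u^2|dF'|\le1.1\|F\|$. Hence $|\Phi(\frac12+iy)|\le2.1\|F\|/(1+y^2)$.

Now replace $\Re\Gamma'/\Gamma$ by $\log(t/2)$, which produces the main term $F(0)L$. By \eqref{classical}, the difference is at most $(2|y-t|+1)/t$ when $|y-t|\le t/2$, and at most $2\log|y-t|+1$ otherwise. Its integral against $1/(1+(y-t)^2)$ is less than $20(\log t)/t$. The total error is therefore below $\|F\|(2t^{-2}+7(\log t)/t)<10^{-4}$.

(c) We have $(e_w+e_{w+2b})(u)/(4\cosh bu)=\frac12e^{-(b+w)|u|}$. With $z=\rho-\frac12-it$, the corresponding integral is $\frac12\big((b+w-z)^{-1}+(b+w+z)^{-1}\big)$. By the symmetry $\rho\mapsto1-\bar\rho$, the real parts add up to $\Re(\xi'/\xi)(\theta+w+it)$. Now apply \eqref{classical}.
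\end{proof}

For $A,v>0$ put $\ell_A(v)=-\log(1-e^{-Av})$.

\begin{lem}\label{point}
Let $A\in\{12,20\}$ and $\delta\le v\le1$. There are numbers $p_n$, independent of $t$, with
\[
0\le p_n\le\frac{\Lambda(n)}{\nu(n)}\Big(1-\frac{\log n}A\Big)\Big(\frac{2\ell_A(v)+3/2}A+\frac1{\log n}\Big)\qquad(2\le n\le e^A),
\]
such that
\[
\log Z_v(t)\le\frac{\ell_A(v)L}{2A}+0.6+\Big|\sum_{2\le n\le e^A}p_nn^{-it}\Big|\qquad(t\ge H).
\]
\end{lem}

\begin{proof}
For $\delta\le w\le10$ let $g_w(u)=\sinh\big(w(A-|u|)_+\big)/(\cosh Aw-1)$. This function is admissible, and $g_w(0)=\coth(Aw/2)$. Its Fourier transform is
\[
\frac{2w}{w^2+y^2}\cdot\frac{\cosh Aw-\cos Ay}{\cosh Aw-1},
\]
which is at least that of $e_w$. So $\cN(e_w;t)\le\cN(g_w;t)$, and Lemma~\ref{EF} gives
\[
\Re\frac{\zeta'}{\zeta}(\theta+w+it)\le\frac{L}{2(e^{Aw}-1)}-\sum_n\frac{\Lambda(n)}{\nu(n)}\big(g_w(\log n)+n^{-w-2b}\big)\cos(t\log n)+0.00021 .
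\]
Integrate over $v\le w\le10$. The first term contributes at most $\ell_A(v)L/(2A)$. The error term and $\log Z_{10}(t)$ together contribute less than $0.003$. The terms $n^{-w-2b}$ contribute at most
\[
\sum_{n\ge2}\frac{\Lambda(n)}{(n^{3\theta-1}+n^\theta)\log n}\le\log\zeta(1.62464)-0.2025<0.596 .
\]
Here we took $\theta=0.87488$ and dropped $n^\theta$ except for $n\le5$.

It remains to bound $p_n=\Lambda(n)\nu(n)^{-1}\int_v^{10}g_w(\log n)\,dw$. For $0<u\le A$, convexity of $\sinh$ gives
\[
g_w(u)=\coth\frac{Aw}2\cdot\frac{\sinh w(A-u)}{\sinh Aw}\le\frac{2(1-u/A)}{e^{Aw}-1}+\frac{\sinh w(A-u)}{\sinh Aw}.
\]
With $y=u/A$, it follows that $A\int_v^\infty g_w(u)\,dw\le2\ell_A(v)(1-y)+\frac\pi2\cot\frac{\pi y}2$. The function
\[
\frac1y-\frac\pi2\cot\frac{\pi y}2=\sum_{k\ge1}\frac{2y}{4k^2-y^2}
\]
is convex on $(0,1]$. At $y=1$ it has value $1$ and slope $\pi^2/4-1<3/2$. Hence $\frac\pi2\cot\frac{\pi y}2\le(1-y)(\frac1y+\frac32)$, as required.
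\end{proof}

The next lemma contains all the numerical information about primes that we need. Put
\[
c_n=\frac{\Lambda(n)}{\nu(n)}\Big(1-\frac{\log n}{20}\Big)\Big(0.79+\frac1{\log n}\Big)\qquad(2\le n\le e^{20}).
\]

\begin{lem}\label{sums}
With $n$ running over prime powers,
\begin{align*}
\sum_{n\le e^{12}}\frac{\Lambda(n)}{\nu(n)}\Big(1-\frac{\log n}{12}\Big)&\le9.75,&
\sum_{n\le e^{12}}\frac{\Lambda(n)}{\nu(n)\log n}\Big(1-\frac{\log n}{12}\Big)&\le2.64,\\
\sum_{n\le e^{20}}\frac{\log n}{\Lambda(n)}\,c_n^2&\le1.53,&
\sum_{n\le e^{20}}\frac{\log n}{\Lambda(n)}\,nc_n^2&\le339 .
\end{align*}
\end{lem}

\begin{proof}
We have $\nu(n)\ge n^{-0.00012}(n^{7/8}+n^{1/8})$. So we may take $\theta=7/8$, at the cost of a factor $1.0015$ in the first two sums and $1.005$ in the last two. We add up the eighteen terms with $n<37$ directly.

For $n\ge37$ we replace $\nu(n)$ by $n^{7/8}$. Each sum becomes $\sum\Lambda(n)f(n)$ with $f$ non-negative and non-increasing. Since $\psi(x)<1.03883x$ \cite[Theorem 12]{RS} and $\psi(36)>32.6$, partial summation gives
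\[
\sum_{n\ge37}\Lambda(n)f(n)\le5.84f(37)+1.03883\int_{37}^\infty f(x)\,dx .
\]
Write $u=\log x$ and $q(u)=(1-u/20)_+^2(1+0.79u)^2/u$. The integrals are expressed by elementary functions and the exponential integral. Upper bounds are as follows.
\[
\begin{array}{|l|c|c|c|}\hline
f(x)&\text{terms }n<37&f(37)&\int_{37}^\infty f\\\hline
x^{-7/8}(1-u/12)_+&2.553&0.0297&6.744\\
x^{-7/8}(1-u/12)_+/u&1.466&0.0083&1.071\\
x^{-7/4}q(u)&1.2413&0.0050&0.2413\\
x^{-3/4}q(u)&9.62&0.184&313.9\\\hline
\end{array}
\]
The four inequalities follow.
\end{proof}

We now introduce the weight $\omega_v(t)=\cN(e_v;t)$. It is non-negative by Lemma~\ref{EF}(a). Near a zero on the line $\Re s=\theta$ it would have size $1/v$, but its local mass is bounded independently of $v$.

\begin{lem}\label{weight}
Let $\delta\le v\le1$. Then $\Re(\zeta'/\zeta)(\theta+v+it)\le\omega_v(t)$ for $t\ge H$, and
\[
\int_{-1/20}^{1/20}\omega_v(t+y)\,dy\le0.5397\Big(\frac L4+9.75\Big)\qquad(t\ge H-1).
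\]
\end{lem}

\begin{proof}
Lemma~\ref{EF}(b) gives $\cN(e_{v+2b};t)\le L/4+2$, so the first claim follows from Lemma~\ref{EF}(c).

The kernel $k(y)=\frac6\pi\big(\frac{\sin6y}{6y}\big)^2$ has Fourier transform $\Delta(u)=(1-|u|/12)_+$, and $e_v\Delta$ is admissible. We may integrate term by term, by positivity. With Lemmas~\ref{EF}(b) and~\ref{sums} this gives
\[
\int_{\mathbb R}k(y)\,\omega_v(t+y)\,dy=\cN(e_v\Delta;t)\le\frac L4+9.75+10^{-4}.
\]
Finally $k(y)\ge1.8532$ for $|y|\le1/20$.
\end{proof}

\begin{lem}\label{mean}
Let $w$ be non-negative and non-increasing on $[T,T']$.

(a) For every Dirichlet polynomial,
\[
\int_T^{T'}\Big|\sum_na_nn^{-it}\Big|^2w(t)\,dt\le\sum_n|a_n|^2\Big(\int_T^{T'}w+3\pi(n+1)w(T)\Big).
\]

(b) Let $Q(t)=\sum_{2\le n\le e^{20}}q_nn^{-it}$ with $|q_n|\le c_n$. If $T\ge H$, $\delta\le v\le1$, $L'=\log(T'/2\pi)$ and $r\ge5$ is an integer, then
\[
\int_T^{T'}|Q|^{2r}\omega_v\,w\,dt\le5.4\Big(\frac{L'}4+9.75\Big)\,r!\,1.088^r\Big(1.53^r\int_T^{T'}w+3\pi\,340^rw(T)\Big).
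\]
\end{lem}

\begin{proof}
For $w=1$, part (a) is the mean value theorem of Montgomery and Vaughan \cite[Corollary 2]{MV1}. A general $w$ is a superposition of indicator functions of intervals $[T,T'']$.

For (b), let $\widetilde Q$ have coefficients $\tilde q_n=q_n\phi_n/\sin\phi_n$, where $\phi_n=(\log n-10)/20$. Since $|\phi_n|\le\frac12$, we have $|\tilde q_n|^2\le1.088c_n^2$. Moreover $Q(t)=10\int_{-1/20}^{1/20}\widetilde Q(t+y)e^{10iy}dy$. Jensen's inequality and Lemma~\ref{weight} therefore bound the integral in (b) by
\[
5.4\Big(\frac{L'}4+9.75\Big)\int_{T-1/20}^{T'+1/20}|\widetilde Q(t)|^{2r}\,w\big(\max(T,t-\tfrac1{20})\big)\,dt .
\]
Write $\widetilde Q^r=\sum a_nn^{-it}$. By (a), the last integral is at most $\sum|a_n|^2\big(\int_T^{T'}w+(3\pi n+10)w(T)\big)$.

Let $\Lambda_1(n)=\Lambda(n)/\log n$. The $r$-fold Dirichlet convolution of $\Lambda_1$ is at most $r!$, because $\exp\sum\Lambda_1(n)n^{-s}=\zeta(s)$. The Cauchy--Schwarz inequality then gives
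\[
|a_n|^2\le r!\sum_{n_1\cdots n_r=n}\ \prod_i\frac{|\tilde q_{n_i}|^2}{\Lambda_1(n_i)},
\]
where the $n_i$ are prime powers. Conclude with Lemma~\ref{sums} and $10\times1.53^r+3\pi\,339^r\le3\pi\,340^r$.
\end{proof}

\subsection{The large values of $1/\zeta$}

For $\delta\le v\le1$ put $y=\ell_{20}(\delta)-\ell_{20}(v)\ge0$. Since $-\ell_A'(v)=A/(e^{Av}-1)$ decreases with $A$, we have
\[
\ell_{12}(v)\le7.642-y,\qquad\ell_{20}(v)\le7.132-y .
\]
Let $t\ge H$. Apply Lemma~\ref{point} with $A=12$ and bound the polynomial trivially by Lemma~\ref{sums}. This gives
\begin{equation}\label{sup}
\log Z_v(t)\le0.3185L+16.88-(L/24+1.625)\,y .
\end{equation}
The right side equals $0.35L$ at
\[
y_1=\frac{16.88-0.0315L}{L/24+1.625}<5.85 .
\]
Since $y>6$ when $v\ge0.02$, we obtain in particular
\begin{equation}\label{sup2}
Z_v(t)\le e^{16.88}\tau^{0.3185}\quad(\delta\le v\le1),\qquad Z_v(t)\le\tau^{0.35}\quad(0.02\le v\le1).
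\end{equation}
Next apply Lemma~\ref{point} with $A=20$. As $0.1/(0.79+1/\log2)>0.0447$, we have $p_n\le e^{-0.0447y}c_n$. So there is a polynomial $Q_v$ as in Lemma~\ref{mean}(b) such that
\begin{equation}\label{detect}
\log Z_v(t)\le h(y)+e^{-0.0447y}|Q_v(t)|,\qquad h(y)=(0.1783-y/40)L+0.6 .
\end{equation}

\begin{prop}\label{tail}
We have
\[
\int_H^\infty\Big(\frac1{|\zeta(\sigma+it)|}-\tau^{0.35}\Big)_+\frac{dt}t\le1.72 .
\]
\end{prop}

\begin{proof}
\emph{A pointwise inequality.} Fix $t\ge H$ and an integer $r\ge5$. If $y_1\le0$, the integrand vanishes by \eqref{sup}. Suppose that $y_1>0$, and put
\[
V_-=0.1717L-0.6,\qquad V_+=0.1402L+16.28>V_-,
\]
\[
K_r^-(L)=\frac{e^{0.35L}}{V_-^{2r}},\qquad K_r^+(L)=\frac{e^{0.3185L+16.88}}{V_+^{2r}},\qquad K_r=\max(K_r^-,K_r^+).
\]
Suppose that $z=\log Z_v(t)$ exceeds $0.35L$. By \eqref{sup}, the point $(y,z)$ lies in the triangle with vertices
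\[
(0,\,0.35L),\qquad(0,\,0.3185L+16.88),\qquad(y_1,\,0.35L).
\]
On this triangle $z>h(y)$, and the function $z-2r\log(z-h(y))+2r\times0.1053\,y$ is convex. Its values at the first two vertices are $\log K_r^-$ and $\log K_r^+$. Its value at the third is at most $\log K_r^-$, because $L/(40V_-)>0.1456$ and $\log(1+0.1456y)\ge0.1053y$ on $[0,5.85]$. So the function is at most $\log K_r$ throughout.

By \eqref{detect} we have $|Q_v(t)|\ge e^{0.0447y}(z-h(y))$. It follows that
\[
Z_v(t)\le K_r(L)\,e^{-0.3ry}|Q_v(t)|^{2r}\qquad\text{whenever }Z_v(t)>\tau^{0.35}.
\]
Lemma~\ref{weight} gives $-\partial Z_v/\partial v\le Z_v\omega_v$. Let $v_0<0.02$ correspond to $y=6$, so that $Z_{v_0}(t)\le\tau^{0.35}$. Integrating the derivative of $(Z_v-\tau^{0.35})_+$, we obtain
\begin{equation}\label{peak}
\big(Z_\delta(t)-\tau^{0.35}\big)_+\le K_r(L)\int_\delta^{v_0}e^{-0.3ry}|Q_v(t)|^{2r}\omega_v(t)\,dv .
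\end{equation}

\emph{The integral in $v$.} We have $dv=(e^{20v}-1)\,dy/20$ and $1-e^{-20v}\le20\delta e^y$. Hence $dv\le\delta e^y(1+0.0012e^y)\,dy$ for $y\le6$. The mean of $e^y$ against the weight $e^{-(0.3r-1)y}$ on $[0,6]$ decreases with $r$, and equals $e^3$ for $r=5$. Therefore
\begin{equation}\label{vint}
\int_\delta^{v_0}e^{-0.3ry}dv\le\frac{1.03\,\delta}{0.3r-1}.
\end{equation}

\emph{The choice of $r$.} Let $L_5=26.89$ and $L_r=5r+1$ for $r\ge6$. We use \eqref{peak} with the exponent $r$ when $L_r\le L\le L_{r+1}$. We claim that in this range $K_r\le\kappa_r$, where
\[
\kappa_5(L)=0.0112\,e^{0.24(L-26.89)},\qquad\kappa_r(L)=K_r^-(L_r)\quad(r\ge6).
\]
Numerically, $\kappa_6=4.18\ldots\times10^{-4}$, $\kappa_7=1.04\ldots\times10^{-5}$ and $\kappa_8=1.95\ldots\times10^{-7}$. Both $K_r^\pm$ are log-convex in $L$, so each need only be checked at the endpoints.
\begin{itemize}
\item For $r=5$ we have $K_5(26.89)<0.0112$ and $K_5(31)<0.0299<\kappa_5(31)$.
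\item For $r\ge6$ we have $K_r^-(L_{r+1})<e^{1.75-1.99}K_r^-(L_r)$. This follows from the inequality $\log(p/q)\ge2(p-q)/(p+q)$, valid for $p\ge q>0$.
\item At the endpoints, $K_6^+<2.4\times10^{-4}$ and $K_7^+<2\times10^{-6}$.
\item For $r\ge8$ we have $V_++V_-\le4r$, and the same inequality gives $K_r^+\le K_r^-$ whenever $y_1>0$.
\end{itemize}

\emph{Conclusion.} Apply Lemma~\ref{mean}(b) with the decreasing weight $w(t)=\kappa_r(L)/t$, and then \eqref{vint}. The $r$th range contributes at most
\[
I_r=\frac{1.03\,\delta}{0.3r-1}\times5.4\Big(\frac{5r+6}4+9.75\Big)\,r!\,1.088^r\Big(1.53^r\int_{L_r}^{L_{r+1}}\kappa_r\,dL+\frac32\,340^re^{-L_r}\kappa_r(L_r)\Big).
\]
The product of $r!$ and the last bracket is less than $98.2$, $43.5$, $14.9$ and $4.5$ for $r=5,6,7,8$ respectively. Thus
\[
I_5<1.17,\qquad I_6<0.38,\qquad I_7<0.11,\qquad I_8<0.03 .
\]
For $r\ge8$ we have $\kappa_{r+1}/\kappa_r\le(0.8585r+0.43)^{-2}$, and so
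\[
\frac{I_{r+1}}{I_r}\le\frac{1.088\times340\,e^{-5}(r+1)}{(0.8585r+0.43)^2}<\frac12 .
\]
The total is less than $1.17+0.38+0.11+0.06=1.72$.
\end{proof}

\subsection{The remaining values of $1/\zeta$}

We need an explicit form of \cite[Theorem 4.11]{Ti}. For $s=\alpha+it$ with $\frac12\le\alpha\le1$, $t\ge H$, and for $z\ge t/\pi$,
\begin{equation}\label{afe}
\zeta(s)=\sum_{n\le z}n^{-s}+\frac{z^{1-s}}{s-1}+O^*(2z^{-\alpha}).
\end{equation}
Indeed, the remainder is $B(z)z^{-s}-s\int_z^\infty B(u)u^{-s-1}du$, with $B(u)=\{u\}-\frac12$. Expand $B$ as $-\sum_k\sin(2\pi ku)/(\pi k)$. The functions $u^{-\alpha}/(2\pi ku\pm t)$ decrease on $[z,\infty)$, so one integration by parts bounds the $k$th term of the integral by $2z^{-\alpha-1}/(\pi^2k(2k-1))$. Summing gives \eqref{afe}.

For $j\ge0$ put
\[
T_j=He^{2j},\qquad\tau_j=\frac{T_j}{2\pi},\qquad X=\frac{\tau_j^{3/4}}{30},\qquad Y=2e^2\tau_jX .
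\]
Then $X>10^7$ and $Y<\tau_j^{7/4}$. Let $\varpi_k=\mu^2(k)/\prod_{p\mid k}(p^{7/4}-1)$ and $G=\sum_{k\le X}\varpi_k$. Writing $[k,d]$ for the least common multiple, define
\[
\lambda_d=\frac{\mu(d)}G\sum_{[k,d]\le X}\varpi_k,\qquad D_j(s)=\sum_{d\le X}\lambda_dd^{-s},\qquad E_j=1-\zeta D_j .
\]
These are Selberg's weights for the density $d^{-7/4}$ \cite[\S6.5]{IK}. Thus $\lambda_1=1$, $|\lambda_d|\le1$ and $\sum_{d,d'}\lambda_d\lambda_{d'}[d,d']^{-7/4}=1/G$.

\begin{lem}\label{moll}
We have
\[
\sum_{j\ge0}\int_{T_j}^{T_{j+1}}|E_j(\sigma+it)|^2\,\tau^{0.35}\,\frac{dt}t\le1.02 .
\]
\end{lem}

\begin{proof}
Let $a_n=\sum_{d\mid n}\lambda_d$. Since $G\ge\sum_{n\le X}n^{-7/4}$ and $\zeta(7/4)>1.962$,
\begin{equation}\label{diag}
\sum_{n\ge2}a_n^2n^{-7/4}=\frac{\zeta(7/4)}G-1\le0.68X^{-3/4}.
\end{equation}
Put $a_n(z)=\sum_{d\mid n,\,d\le z}\mu(d)$. Then
\[
a_n=\frac1G\sum_{k\le X,\ (k,n)=1}\varpi_k\,a_n(X/k),
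\]
so $a_n^2$ is at most a convex combination, independent of $n$, of numbers $a_n(z)^2$ with $z\le X$. Since $\sum_{n\le u}n^{-3/4}=4u^{1/4}+O^*(4)$,
\[
\sum_{n\le Y}\frac{a_n(z)^2}{n^{3/4}}\le4Y^{1/4}\sum_{d,d'\le z}\frac{\mu(d)\mu(d')}{[d,d']}+4\sum_{d,d'\le X}[d,d']^{-3/4}.
\]
The last term is at most $4\sum_gg^{-3/4}\big(4(X/g)^{1/4}\big)^2=64\zeta(5/4)\sqrt X\le295\sqrt X$.

The first double sum equals $\sum_g\varphi(g)\big(\sum_{g\mid d,\,d\le z}\mu(d)/d\big)^2$. We have $|\sum_{n\le u,\,(n,g)=1}\mu(n)/n|\le1$ by \cite[Lemma 10.2]{GR}. With \cite[Lemma 2.2]{RZ}, the double sum is therefore at most
\[
\sum_{g\le X}\frac{\mu^2(g)}g\le\frac6{\pi^2}\log X+1.045\le11.24+0.912j .
\]
Hence
\begin{equation}\label{off}
\sum_{n\le Y}a_n^2n^{-3/4}\le4(11.24+0.912j)Y^{1/4}+295\sqrt X .
\end{equation}

Now let $s=\sigma+it$ with $T_j\le t\le T_{j+1}$, and put $P_j(s)=\sum_{2\le n\le Y}a_nn^{-s}$. For each $d\le X$ apply \eqref{afe} with $z=Y/d\ge t/\pi$. This gives
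\[
|E_j(s)+P_j(s)|\le\frac{Y^{1-\sigma}(1+\log X)}{T_j}+2XY^{-\sigma}\le\tau_j^{-2/3}.
\]
For $n\le Y$ we have $n^{-2\sigma}\le\tau_j^{0.0003}n^{-7/4}$. So Lemma~\ref{mean}(a), \eqref{diag} and \eqref{off} give
\begin{align*}
\int_{T_j}^{T_{j+1}}|P_j|^2\tau^{0.35}\frac{dt}t
&\le\tau_j^{0.3503}\Big(\frac{2.9\times0.68}{X^{3/4}}+\frac{6(11.24+0.912j)Y^{1/4}+442.5\sqrt X}{\tau_j}\Big)\\
&\le(97+4.6j)\,\tau_j^{-0.2122}.
\end{align*}
The sum over $j$ is less than $1.017$. The lemma follows from $|E_j|^2\le1.001|P_j|^2+1001\tau_j^{-4/3}$.
\end{proof}

\begin{prop}\label{rem}
We have
\[
\sum_{j\ge0}\int_{T_j}^{T_{j+1}}\frac{|E_j(\sigma+it)|^2}{|\zeta(\sigma+it)|}\,\frac{dt}t\le2.78 .
\]
\end{prop}

\begin{proof}
We have $|D_j(\sigma+it)|\le7X^{1/7}$. So $|E_j|\le1.007$ wherever $Z_\delta>\tau^{0.35}$. Therefore
\[
|E_j|^2Z_\delta\le|E_j|^2\tau^{0.35}+1.02\,(Z_\delta-\tau^{0.35})_+ .
\]
Apply Lemma~\ref{moll} and Proposition~\ref{tail}.
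\end{proof}

\subsection{Bounded heights}

\begin{lem}\label{low}
For $s=\alpha+it$ with $\frac34\le\alpha\le1$ and $|t|\le H$,
\[
1/|\zeta(s)|\le5000(|t|+3)^{1/6}<6.1\times10^5 .
\]
\end{lem}

\begin{proof}
For $\frac34\le u\le\frac54$ put $R(u)=\Re(\xi'/\xi)(u+it)$. Then
\[
R(u)\le\frac{3/4}{u-1/2}\,R(5/4),
\]
term by term in \eqref{classical}. This is immediate for zeros on the critical line. Any other zero has $|\gamma-t|>2$ by Proposition~\ref{PT}, so its term increases with $u$.

Let $f(s)=(s-1)\zeta(s)$ and $\mathcal L=\log((|t|+3)/2\pi)$. By \eqref{classical},
\[
\Re(f'/f)(u+it)=R(u)-\mathcal L/2+O^*(1/2).
\]
Since $|(f'/f)(\frac54+it)|\le8$, we have $R(\frac54)\le\mathcal L/2+8.5$. The resulting upper bound for $\Re f'/f$ is positive on $[\frac34,\frac54]$. Integrating it gives
\[
\log\frac{|f(5/4+it)|}{|f(s)|}\le\frac{3\log3}4\Big(\frac{\mathcal L}2+8.5\Big)-\frac{\mathcal L-1}4\le0.162\mathcal L+7.26 .
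\]
Finally use $|s-1|\le|\frac14+it|$ and $1/|\zeta(\frac54+it)|\le\zeta(\frac54)<4.6$.
\end{proof}

\section{From $1/\zeta$ to $M$ and $m$}

\subsection{Bounded intervals}

\begin{prop}[Hurst/Helfgott/Chirre--Helfgott]\label{known}
We have
\[
|M(x)|\le\sqrt x\quad(1\le x\le10^{16}),\qquad|M(x)|\le0.571\sqrt x\quad(33\le x\le10^{16}),
\]
\[
|m(x)|\le0.5/\sqrt x\quad(3\le x\le7.7\times10^9),
\]
and
\begin{equation}\label{CHb}
\max\Big(|m(x)|,\frac{|M(x)|}x\Big)\le\frac3{\pi\,10^{10}}+\frac{11.39}{\sqrt x}\qquad(x\ge1).
\end{equation}
\end{prop}

\begin{proof}
See \cite{Hu} for $M$, \cite[(2.11)]{He} for $m$, and \cite[Corollary 1.3]{CH} for \eqref{CHb}.
\end{proof}

This proves Theorem~\ref{main} for $x\le10^{80}$. Indeed, up to $7.7\times10^9$ use the square-root bounds, together with $m=1$ on $[1,2)$ and $m=\frac12$ on $[2,3)$. From there to $10^{80}$, the right side of \eqref{CHb} is less than $0.98x^{\sigma-1}$, because $\sigma\ge0.87492$.

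\subsection{Conversion of the half-plane into a power saving}

\begin{proof}[Proof of Theorem \ref{main}]
Let $x\ge10^{80}$ and $c=1+1/\log x$. Choose $U=T_J$ with $x^{1/4}\le U<8x^{1/4}$. For $\epsilon\in\{0,1\}$, the truncated Perron formula \cite[Chapter 17]{Dav} gives
\[
\sum_{n\le x}\mu(n)\Big(\frac xn\Big)^\epsilon=\frac1{2\pi i}\int_{c-iU}^{c+iU}\frac{x^s\,ds}{(s-\epsilon)\zeta(s)}+O^*\Big(\sum_n\Big(\frac xn\Big)^c\min\Big(1,\frac1{U|\log(x/n)|}\Big)\Big).
\]
The left side is $M(x)$ or $xm(x)$. Treating $x/2<n<2x$ separately, we see that the error is at most $8x(1+\log x)/U+4<10^{-3}x^\sigma$.

Move the path to the polygonal line, symmetric about the real axis, whose upper half has vertices
\[
\tfrac34,\qquad\tfrac34+iH,\qquad\sigma+iH,\qquad\sigma+iU,\qquad c+iU .
\]
No pole is crossed. It suffices to bound $1/\pi$ times the integral over the upper half.

\emph{The first two segments.} By Lemma~\ref{low} they contribute at most
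\[
\frac{6.1\times10^5}\pi\Big(32x^{3/4}+\frac{x^\sigma}H\Big)<10^{-3}x^\sigma .
\]

\emph{The last segment.} Split it at $\Re s=\theta+0.02$. By \eqref{sup2} it contributes at most
\[
0.02\,e^{16.88}x^{\sigma+0.02}U^{-0.68}+0.14\,e\,xU^{-0.65}<10^{-3}x^\sigma .
\]

\emph{The segment on $\Re s=\sigma$.} For $T_j\le t\le T_{j+1}$ and $j<J$, write
\[
\frac1\zeta=W_j+\frac{E_j^2}\zeta,\qquad W_j=2D_j-\zeta D_j^2 .
\]
By Proposition~\ref{rem}, the terms $E_j^2/\zeta$ contribute at most $(2.78/\pi)x^\sigma<0.885x^\sigma$.

The function $W_j$ is holomorphic for $t>0$, so we move its integral to $\Re s=\frac12$. For $s=\alpha+it$ in the rectangle swept out, \eqref{afe} and $|\lambda_d|\le1$ give
\[
|W_j(s)|\le3t^{5(1-\alpha)/2}\log^3t,\qquad|W_j(\tfrac12+it)|\le4\sqrt X+8X\sqrt t\le t^{5/4}.
\]
As $t^{5/2}\le x$, the product of $x^\alpha$ and the first bound is largest at $\alpha=\sigma$. So the horizontal sides contribute at most
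\[
3x^\sigma\sum_{j\ge0}T_j^{-2/3}\log^3T_j<10^{-3}x^\sigma .
\]
The vertical sides contribute at most $\frac45x^{1/2}U^{5/4}\le11x^{13/16}<10^{-3}x^\sigma$.

Altogether $|M(x)|$ and $x|m(x)|$ are less than $0.9x^\sigma$ for $x\ge10^{80}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Proposition~\ref{QRH}, Theorem~\ref{main} applies with $\theta=0.87496$ and $\sigma=7/8$. Equality holds for $M$ at $x=1$, and for $m$ in the limit $x\to2^-$.
\end{proof}

\section{From $1/\zeta$ to $\check m$}

\begin{proof}[Proof of Theorem \ref{B}]
Take $\theta=0.87496$ and $\sigma=7/8$. We start from
\[
\check m(x)=\frac1{2\pi i}\int_{3/2-i\infty}^{3/2+i\infty}\frac{x^{s-1}\,ds}{(s-1)^2\zeta(s)} .
\]
Move the path to the same polygonal line, now with $U=\infty$; this is allowed by \eqref{sup2}. We cross a simple pole at $s=1$ with residue $1$. By Lemma~\ref{low}, the segment on $\Re s=\frac34$ contributes at most
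\[
\frac{5000}{\pi x^{1/4}}\int_0^\infty\frac{(t+3)^{1/6}}{t^2+1/16}\,dt<\frac{2\times10^4}{x^{1/4}},
\]
and the horizontal segments contribute less than $10^{-19}x^{-1/8}$.

On $\Re s=\sigma$ we have $1/|\zeta|\le2|D_j|+4|E_j|^2/|\zeta|$, as one sees by distinguishing $|E_j|\le\frac12$ from $|E_j|>\frac12$. Lemma~\ref{mean}(a) shows that the mean of $|D_j|^2$ against $dt/t^2$ on $[T_j,T_{j+1}]$ is less than $2$. With Proposition~\ref{rem}, the two half-lines therefore contribute at most
\[
\frac{2\sqrt2+4\times2.78}{\pi H}\,x^{-1/8}<1.5\times10^{-12}x^{-1/8}.\qedhere
\]
\end{proof}

\section{Back to powers of the logarithm}

\begin{proof}[Proof of Theorem \ref{C}]
Let $\mathcal M(x)=\max(|m(x)|,|M(x)|/x)$. On $[10^{25},10^{80}]$ we have $\mathcal M(x)\le10^{-10}$ by \eqref{CHb}, and $\log x\le184.21$. For $x\ge10^{80}$, the proof of Theorem~\ref{main} gives $\mathcal M(x)\le x^{-1/8}$. The function $x^{-1/8}\log^jx$ decreases there, since $8j\le184$. This proves the first assertion.

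Together with \eqref{CHb}, it gives $\mathcal M(x)\log^2x<0.07$ for $x\ge7.7\times10^9$. For smaller $x$ use Proposition~\ref{known} and $\log^2x\le16e^{-2}\sqrt x$. We obtain $|m(x)|\log^2x<1.09$ for $x\ge3$, and $(\log^2x)|M(x)|/x<1.24$ for $x\ge33$. The bound for $m$ is clear when $x<3$.

Finally, $|M(x)|\le2$ for $x<13$, $|M(x)|\le3$ for $x<31$, and $|M(x)|=4$ for $31\le x<33$. The function $(\log^2x)/x$ has its maximum on $[1,\infty)$ at $e^2$ and decreases afterwards, and $8/e^2<\frac3{13}\log^213<\frac4{31}\log^231$. So the supremum is attained at $x=31$.
\end{proof}

\end{document}
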